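\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\eps}{\epsilon}

\title[List decoding and the q-ary symmetric channel]{A Short Proof that List-Decoding Capacity Implies Capacity on the q-ary Symmetric Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pernice, Sprumont and Wootters proved that linear codes of large minimum distance that achieve list-decoding capacity also achieve capacity on the q-ary symmetric channel (qSC). We give a short proof: a union bound in which each competing codeword is tested on a random set of coordinates. It uses neither sharp thresholds nor weight distributions, and it applies to all codes, linear or not and over any alphabet, whose minimum distance tends to infinity.
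\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A code of length $n$ over an alphabet $\Sigma$ of size $q\geq 2$ is a set $C\subseteq\Sigma^n$. A sender transmits a codeword $c\in C$, and a receiver tries to identify $c$ from a corrupted copy $y$. One would like to withstand many errors while keeping the \emph{rate} $\frac1n\log_q|C|$ high.

There are two standard ways to model the errors. On the \emph{$q$-ary symmetric channel} qSC$_p$, the symbols are corrupted at random, each with probability $p$, and the receiver should find $c$ with probability $1-o(1)$ \cite{Sha48}. In \emph{list decoding} \cite{Eli57,Woz58}, an adversary corrupts up to $pn$ symbols, and the receiver need only narrow $c$ down to $L$ candidates. For $p\le 1-1/q$, the optimal rate in both models is $1-h_q(p)$, where $h_q$ is the $q$-ary entropy function. Families of codes that attain this rate are said to \emph{achieve capacity} in the model at hand (Definitions~\ref{def:qsc} and~\ref{def:list}).

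Pernice, Sprumont and Wootters \cite{PSW25} showed that the two notions are related code by code: a family of linear codes that achieves list-decoding capacity and has minimum distance $\omega\big(q^3/(1-p)^2\big)$ also achieves capacity on the qSC$_p$.\footnote{Statements and numbering from \cite{PSW25} refer to the arXiv version of October 2024. The abstract of the conference version asks only for superconstant distance, as Theorem~\ref{thm:capacity} does.}

\vspace{.3cm}

\paragraph{\textbf{Our question.}}
The proof in \cite{PSW25} rests on a sharp threshold theorem, obtained from an isoperimetric inequality over $\mathbb{F}_q^n$. A later approach, due to Kougang-Yombi and H\k{a}z{\l}a \cite{KYH26}, goes through the weight distribution of the code and the asymptotics of intersections of Hamming balls. Is there a direct argument? We show that independence and convexity are enough.

\subsection{Our Results}\label{sec:results}

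We prove the main theorem of \cite{PSW25} in the following stronger form. The codes need not be linear, and $q$ may depend on $n$ in any way.

\begin{theorem}\label{thm:capacity}
Fix $p\in(0,1)$, and let $\{C_n\}$ be a family of $q$-ary codes that achieves list-decoding capacity at error fraction $p$. If $\dmin(C_n)\to\infty$, then $\{C_n\}$ achieves capacity on the qSC$_p$.
\end{theorem}

The condition on the distance cannot be dropped \cite[Appendix~B]{PSW25}. Theorem~\ref{thm:capacity} comes from a bound for a single code. Here and below, $D^*$ is a decoder that returns a nearest codeword.

\begin{theorem}\label{thm:simple}
Let $C\subseteq\Sigma^n$ be $(p,L)$-list-decodable, where $p\le 1-1/q$. Let $\gamma>0$, and let $s$ be an integer with $0\le s\le\min\{\dmin(C),\gamma n/2\}$. If any $c\in C$ is sent over the qSC$_{p'}$ with $0<p'\le p-\gamma$, then
\[
\Pr\big[D^*(y)\neq c\big]\le 2L\,e^{-\gamma^2s/2}.
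\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:main}, where Theorem~\ref{thm:general} gives a sharper version of this bound. The only estimate behind them is Lemma~\ref{lem:key}.

\begin{remark}[Comparison with earlier bounds]
Theorem~\ref{thm:simple} also implies the quantitative error bounds of \cite[Theorems~2 and~15]{PSW25}, with no dependence on $q$, and the corresponding theorem of \cite{KYH26}. The substitutions are in Appendix~\ref{app:compare}. Appendix~\ref{app:range} deals with the degenerate range $p>1-1/q$.
\end{remark}

\subsection{Overview of Techniques}\label{sec:tech}

Suppose that $c$ is sent and that at most $t$ errors occur. The decoder can fail only if some other codeword $c'$ satisfies
\begin{equation}\label{eq:bad}
d(y,c')\le d(y,c)\le t.
\end{equation}
This event has two consequences. First, $c'$ fits $y$ at least as well as $c$ does. The probability of this is exponentially small in $\dmin$, but there may be far too many codewords $c'$ for a union bound. Second, $c'$ is close to $y$. The probabilities of this sum to at most $L$ over all $c'$, by list-decodability, but $L$ is not small. We would like to multiply the two estimates. The obstacle is that the two events depend on the same coordinates.

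We therefore check them on disjoint sets of coordinates. Choose at random a set $S$ of $s$ positions where $c$ and $c'$ differ. If $c'$ does as well as $c$ overall, then on average it does as well on $S$. The Bhattacharyya bound on $S$ then gives a factor $Z^s$, where $Z<1$. Closeness to $y$ is checked outside $S$, where the noise is independent of the noise on $S$. Ignoring $s$ coordinates costs at most $s$ in the radius, so \eqref{eq:bad} has probability at most
\[
Z^s\cdot\Pr\big[d(y,c')\le t+s\big].
\]
For $t+s=pn$, these bounds sum to at most $LZ^s$.

\subsection{Related Work}\label{sec:related}

We describe the two earlier approaches and the sources of our tools.

\vspace{.3cm}

\paragraph{\textbf{Sharp thresholds.}}
The proof in \cite{PSW25} starts from the observation that guessing an element of the list succeeds with probability about $1/L$. A sharp threshold theorem then raises this to $1-o(1)$ at a slightly lower noise rate. For binary linear codes that theorem is due to Tillich and Z\'emor \cite{TZ00}. To extend it to $\mathbb{F}_q$, the authors of \cite{PSW25} generalize an inequality of Talagrand \cite{Tal93} and the Margulis--Russo formula, and study the boundary of the decoding region. Their threshold theorem is of interest in its own right. We neither use it nor reprove it.

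\vspace{.3cm}

\paragraph{\textbf{Weight distributions.}}
The closest work to ours is \cite{KYH26}, which already dispenses with thresholds and with linearity. It shows, for fixed $q$ and fixed $p'<p\le 1-1/q$, that $(p,L)$-list-decodable codes of distance $\omega(\log(nL))$ have vanishing error probability on the qSC$_{p'}$. This does not cover distances of order $\log n$ or less, which Theorem~\ref{thm:capacity} allows. The proof bounds the weight distribution by double counting and inserts the result into Poltyrev's bound \cite{Pol94}. It treats low and high weights separately. For high weights it needs matching estimates for intersections of balls and of spheres, together with continuity and monotonicity of the resulting exponent.

We share with \cite{KYH26} the plan of using a union bound, and our sum over $c'$ is a probabilistic form of their double count. Lemma~\ref{lem:key} replaces the rest of the argument and handles all weights at once.

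\vspace{.3cm}

\paragraph{\textbf{Classical bounding techniques.}}
Setting aside outputs with too many errors before taking a union bound is an old device, as is the Bhattacharyya bound; see \cite{Pol94} and the survey \cite{SS06}. Averaging over subsets of the coordinates appears in Hoeffding's treatment of $U$-statistics \cite{Hoe63} and in the proof of the Chernoff bound by Impagliazzo and Kabanets \cite{IK10}. The step that we believe to be new is using such an average to separate the pairwise comparison from membership in the list.

\section{Conventions and Preliminaries}

\subsection{Probability Theory}

We write $\one\{A\}$ for the indicator of an event $A$. The one result we quote is the following.

\begin{lemma}[Hoeffding \cite{Hoe63}]\label{lem:hoeffding}
If $X$ is a sum of $n$ independent random variables with values in $[0,1]$, then $\Pr\big[X>\E[X]+un\big]\le e^{-2u^2n}$ for all $u>0$.
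\end{lemma}

\subsection{Coding and Decoding}

The Hamming distance $d(x,y)$ counts the coordinates in which $x,y\in\Sigma^n$ differ. Codes have at least two codewords, and $\dmin(C)\le n$ is the least distance between two of them. A code is \emph{$(p,L)$-list-decodable} if every word of $\Sigma^n$ is within distance $pn$ of at most $L$ codewords. The decoder $D^*$ maps $y$ to a codeword $c$ that minimizes $d(y,c)$, with ties broken arbitrarily.

\subsection{Communication Channels}

When $c$ is sent over the qSC$_{p'}$, the output $y$ has independent coordinates. The symbol $y_i$ equals $c_i$ with probability $a$ and equals each other symbol with probability $b$, where
\[
a:=1-p',\qquad b:=\frac{p'}{q-1}.
\]
Note that $a+b\le1$, and that $a\ge b>0$ when $0<p'\le 1-1/q$. The \emph{Bhattacharyya parameter} of the channel is
\[
Z:=2\sqrt{ab}+(1-a-b)=1-\big(\sqrt a-\sqrt b\big)^2.
\]

We use the notions of capacity from \cite{PSW25}. Both concern a family $\{C_n\}$ whose rate is $1-h_q(p)$, up to a term $o(1)$, where $h_q(p)=p\log_q\frac{q-1}{p}+(1-p)\log_q\frac1{1-p}$.

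\begin{definition}\label{def:qsc}
The family \emph{achieves capacity on the qSC$_p$} if, for some $\eps_n\to0$, a decoder recovers each codeword of $C_n$ from the qSC$_{p-\eps_n}$ with probability at least $1-\eps_n$.
\end{definition}

\begin{definition}\label{def:list}
The family \emph{achieves list-decoding capacity} at error fraction $p$ if, whenever $L_n\to\infty$, there are $\eps_n\to0$ for which $C_n$ is $(p-\eps_n,L_n)$-list-decodable.
\end{definition}

\section{A Pairwise Error Bound}\label{sec:key}

This section proves the estimate announced in Section~\ref{sec:tech}. It concerns two words and does not involve the code.

\begin{lemma}\label{lem:key}
Let $c,c'\in\Sigma^n$ be distinct, and let $y$ be the output of the qSC$_{p'}$ on input $c$, where $0<p'\le1-1/q$. For every real $t$ and every integer $0\le s\le d(c,c')$,
\[
\Pr\big[d(y,c')\le d(y,c)\le t\big]\le Z^s\cdot\Pr\big[d(y,c')\le t+s\big].
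\]
\end{lemma}

\begin{proof}
Let $T:=\{i:c_i\ne c_i'\}$ and $\lambda:=\sqrt{a/b}\ge1$. For $i\in T$ and $S\subseteq T$, put
\[
X_i:=\one\{y_i=c_i'\}-\one\{y_i=c_i\},\qquad X_S:=\sum_{i\in S}X_i.
\]
Then $X_T=d(y,c)-d(y,c')$ and $\E[\lambda^{X_i}]=b\lambda+a/\lambda+(1-a-b)=Z$. Let $A_S$ be the event that $y$ and $c'$ differ in at most $t$ coordinates outside $S$.

Choose $S$ uniformly among the subsets of $T$ of size $s$. We claim that for every $y$,
\begin{equation}\label{eq:pointwise}
\one\big\{d(y,c')\le d(y,c)\le t\big\}\le\E_S\big[\lambda^{X_S}\,\one\{A_S\}\big].
\end{equation}
Indeed, suppose that the left side is $1$. Then $A_S$ holds for every $S$, and $\E_S[X_S]=\frac{s}{|T|}X_T\ge0$. By convexity, $\E_S[\lambda^{X_S}]\ge\lambda^{\E_S[X_S]}\ge1$.

Now fix $S$. The variables $X_i$, $i\in S$, and the event $A_S$ are independent, since they depend on disjoint sets of coordinates of $y$. Moreover, $A_S$ implies $d(y,c')\le t+s$. Hence
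\[
\E_y\big[\lambda^{X_S}\,\one\{A_S\}\big]=Z^s\cdot\Pr[A_S]\le Z^s\cdot\Pr\big[d(y,c')\le t+s\big].
\]
Averaging \eqref{eq:pointwise} over $y$ finishes the proof.
\end{proof}

\section{Proof of Main Results}\label{sec:main}

Summing Lemma~\ref{lem:key} over the code gives our general bound. Theorems~\ref{thm:simple} and~\ref{thm:capacity} then follow by choosing parameters.

\begin{theorem}\label{thm:general}
Let $C\subseteq\Sigma^n$ be $(p,L)$-list-decodable, and let $s$ be an integer with $0\le s\le\dmin(C)$. If any $c\in C$ is sent over the qSC$_{p'}$ with $0<p'\le1-1/q$, then
\[
\Pr\big[D^*(y)\ne c\big]\le\Pr\big[d(y,c)>pn-s\big]+LZ^s.
\]
\end{theorem}

\begin{proof}
Put $t:=pn-s$. If $D^*(y)\ne c$ and $d(y,c)\le t$, then \eqref{eq:bad} holds for some codeword $c'\ne c$. By the union bound and Lemma~\ref{lem:key}, this has probability at most
\[
Z^s\sum_{c'\in C}\Pr\big[d(y,c')\le pn\big]=Z^s\cdot\E_y\big|\{c'\in C:d(y,c')\le pn\}\big|\le LZ^s.\qedhere
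\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
We bound the two terms in Theorem~\ref{thm:general}. Since $pn-s\ge p'n+\gamma n/2$, Lemma~\ref{lem:hoeffding} shows that the first is at most $e^{-\gamma^2n/2}\le Le^{-\gamma^2s/2}$. For the second, we have $a-b=\frac{q}{q-1}\big(1-\frac1q-p'\big)\ge\gamma$ and $(\sqrt a+\sqrt b)^2\le2(a+b)\le2$, so
\[
Z=1-\frac{(a-b)^2}{(\sqrt a+\sqrt b)^2}\le1-\frac{\gamma^2}2\le e^{-\gamma^2/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
Let $n$ be large and write $d:=\dmin(C_n)$. We have $p\le1-1/q$, as list-decoding capacity cannot be achieved otherwise (Appendix~\ref{app:range}). Definition~\ref{def:list} with $L_n=d$ gives $\eps_n\to0$, which we may take nonnegative, such that $C_n$ is $(p-\eps_n,d)$-list-decodable. Apply Theorem~\ref{thm:simple} with $\gamma=d^{-1/4}$ and $s=\lfloor\gamma d/2\rfloor$, which is allowed because $d\le n$. For all $0<p'\le p-\eps_n-\gamma$, the error probability of $D^*$ on the qSC$_{p'}$ is at most
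\[
\eta_n:=2d\,e^{-\gamma^2s/2}=2d\,e^{-\Omega(d^{1/4})}=o(1).
\]
So Definition~\ref{def:qsc} is satisfied by the sequence $\max\{\eps_n+\gamma,\eta_n\}$, which tends to $0$.
\end{proof}

\appendix

\section{Recovering the Earlier Bounds}\label{app:compare}

Let $C\subseteq\Sigma^n$ be $(p,L)$-list-decodable with $p\le1-1/q$, and write $d:=\dmin(C)$.

\vspace{.3cm}

\paragraph{\textbf{Theorem 15 of \cite{PSW25}.}}
For linear codes with $d\ge4q$ and for $\delta>0$, this theorem bounds the error probability at noise rate $p'=p-n^{-1/4}-\delta$ by $2L\exp\big(-\frac{1-p}{4q^{3/2}}\,\delta\sqrt d\big)$. Since $4q^{3/2}>8$, the following bound is stronger, and it holds for all codes:
\begin{equation}\label{eq:psw}
\Pr\big[D^*(y)\ne c\big]\le2L\,e^{-\delta\sqrt d/8}.
\end{equation}
To prove it, we may assume that $p'>0$ and $\delta\sqrt d>4$, as it is trivial otherwise. Apply Theorem~\ref{thm:simple} with $\gamma=\delta+n^{-1/4}$ and $s=\min\{d,\lfloor\gamma n/2\rfloor\}$. If $s=d$, then $\gamma^2s/2\ge\delta^2d/2\ge\delta\sqrt d/8$. If $s=\lfloor\gamma n/2\rfloor$, then $s\ge\delta n/4$, because $\delta n>4$. As $\gamma^2\ge n^{-1/2}$, we get $\gamma^2s/2\ge\delta\sqrt n/8\ge\delta\sqrt d/8$.

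\vspace{.3cm}

\paragraph{\textbf{Theorem 2 of \cite{PSW25}.}}
This theorem asserts reliable communication at noise rate $p-7/\ln n$ when $d\ge\frac{q^3}{(1-p)^2}\ln^4(nL)$. Take $\delta=7/\ln n-n^{-1/4}\ge5/\ln n$ in \eqref{eq:psw}. Since $d\ge8\ln^4(nL)$, we have $\delta\sqrt d/8\ge\ln(nL)$, so the error probability is at most $2/n$.

\vspace{.3cm}

\paragraph{\textbf{The theorem of \cite{KYH26}.}}
For fixed $0<p'<p$, take $\gamma=p-p'$ and $s=\lfloor\gamma d/2\rfloor$ in Theorem~\ref{thm:simple}. The error probability is $O\big(Le^{-\gamma^3d/4}\big)$. This vanishes when $d=\omega(\log(2L))$, and in particular when $d=\omega(\log(nL))$.

\section{The Range $p>1-1/q$}\label{app:range}

Fix $p\in(0,1)$ and consider the alphabet sizes $q$ with $p>1-1/q$. There are finitely many of them, so both $p-(1-1/q)$ and $1-h_q(p)$ are bounded below by positive constants. By Lemma~\ref{lem:hoeffding}, for large $n$ a uniformly random word is within distance $(p-o(1))n$ of any given codeword with probability at least $1/2$. Hence a $(p-o(1),L)$-list-decodable code has at most $2L$ codewords.

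For $L=n$, this is incompatible with rate $1-h_q(p)-o(1)$. So a family that achieves list-decoding capacity has $p\le1-1/q$ for all large $n$, as we used in the proof of Theorem~\ref{thm:capacity}. The same count settles \cite[Theorem~2]{PSW25} for fixed $p>1-1/q$. There $Z$ is bounded away from $1$, and the ordinary union--Bhattacharyya bound for maximum-likelihood decoding gives error probability at most $|C|Z^{\dmin}\le2LZ^{\dmin}=o(1)$.

Finally, the restriction $p\le1-1/q$ is necessary in Theorem~\ref{thm:simple} and in \eqref{eq:psw}, and it is implicit in \cite[Theorem~15]{PSW25}. The binary repetition code has distance $n$ and is $(p,2)$-list-decodable for every $p$, yet it cannot be decoded at noise rate $1/2$.

\begin{thebibliography}{KYH26}

\bibitem[Eli57]{Eli57}
P.~Elias.
\newblock List decoding for noisy channels.
\newblock Technical Report 335, Research Laboratory of Electronics, MIT, 1957.

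\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[IK10]{IK10}
R.~Impagliazzo and V.~Kabanets.
\newblock Constructive proofs of concentration bounds.
\newblock In {\em Proceedings of APPROX-RANDOM}, 2010.

\bibitem[KYH26]{KYH26}
D.~Kougang-Yombi and J.~H\k{a}z{\l}a.
\newblock Weight distribution bounds to relate minimum distance, list decoding, and symmetric channel performance.
\newblock arXiv:2604.02994, 2026.

\bibitem[Pol94]{Pol94}
G.~Poltyrev.
\newblock Bounds on the decoding error probability of binary linear codes via their spectra.
\newblock {\em IEEE Transactions on Information Theory}, 40(4):1284--1292, 1994.

\bibitem[PSW25]{PSW25}
F.~Pernice, O.~Sprumont, and M.~Wootters.
\newblock List-decoding capacity implies capacity on the $q$-ary symmetric channel.
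\newblock In {\em Proceedings of the 57th ACM Symposium on Theory of Computing (STOC)}, 2025.
\newblock arXiv:2410.20020.

\bibitem[Sha48]{Sha48}
C.~E. Shannon.
\newblock A mathematical theory of communication.
\newblock {\em Bell System Technical Journal}, 27:379--423 and 623--656, 1948.

\bibitem[SS06]{SS06}
I.~Sason and S.~Shamai.
\newblock Performance analysis of linear codes under maximum-likelihood decoding: a tutorial.
\newblock {\em Foundations and Trends in Communications and Information Theory}, 3(1--2), 2006.

\bibitem[Tal93]{Tal93}
M.~Talagrand.
\newblock Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem.
\newblock {\em Geometric and Functional Analysis}, 3(3):295--314, 1993.

\bibitem[TZ00]{TZ00}
J.-P. Tillich and G.~Z\'emor.
\newblock Discrete isoperimetric inequalities and the probability of a decoding error.
\newblock {\em Combinatorics, Probability and Computing}, 9(5):465--479, 2000.

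\bibitem[Woz58]{Woz58}
J.~M. Wozencraft.
\newblock List decoding.
\newblock Quarterly Progress Report 48, Research Laboratory of Electronics, MIT, 1958.

\end{thebibliography}

\end{document}
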